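\documentclass[12pt]{amsart}

\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=30truemm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Haus}{\dim_{\mathrm{H}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PS}{\mathrm{PS}}

\title[Linear equations in Piatetski-Shapiro sequences]{An elementary approach to linear equations\\ in Piatetski-Shapiro sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11K55, Secondary: 11D04}
\keywords{Piatetski-Shapiro sequence, Hausdorff dimension, Diophantine equation, nested intervals}

\begin{document}

\begin{abstract}
Let $\PS(\alpha)=\{\lfloor n^\alpha\rfloor \colon n\in\mathbb{N}\}$. Matsusaka and Saito bounded from below the Hausdorff dimension of the set of $\alpha\in[s,t]$ for which $ax+by=cz$ has infinitely many solutions in distinct elements of $\PS(\alpha)$. We give a short, self-contained proof of their theorem, with the larger bound $1/s$. It uses only calculus and a Cantor set, and treats all positive integers $a,b,c$ at once.
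\end{abstract}

\maketitle

\section{Introduction}

For a non-integral $\alpha>1$, the numbers $\lfloor n^\alpha\rfloor$ with $n\in\mathbb{N}$ form the Piatetski-Shapiro sequence with exponent $\alpha$, and we write $\PS(\alpha)$ for the set of these numbers. As in \cite{MS21}, an equation is \textit{solvable} in $\PS(\alpha)$ if it has infinitely many solutions whose entries are pairwise distinct elements of $\PS(\alpha)$. We fix $a,b,c\in\mathbb{N}$ and consider
\[
\cS(s,t)=\{\alpha\in[s,t]\setminus\mathbb{Z} \colon \text{$ax+by=cz$ is solvable in $\PS(\alpha)$}\}.
\]
For linear equations in two variables, Glasscock \cite{Gla17, Gla20} found that solvability for almost every exponent has its threshold at $\alpha=2$. Matsusaka and Saito then showed that, for three variables, solvability occurs in every interval of exponents beyond $2$.

\begin{theorem}[{\cite[Theorem~1.1]{MS21}}]\label{Theorem-MS}
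Let $a,b,c\in\mathbb{N}$ and $2<s<t$, and put $D(s)=(2+\{s\}-2^{1-\lfloor s\rfloor})(2-\{s\})$. Then
\[
\Haus \cS(s,t)\geq
\begin{cases}
\left(s+s^3/D(s)\right)^{-1} & \text{if $a=b=c$},\\[3pt]
2\left(s+s^3/D(s)\right)^{-1} & \text{otherwise}.
\end{cases}
\]
\end{theorem}

The purpose of this article is to give a simple proof of Theorem~\ref{Theorem-MS}. Both of its bounds are smaller than $1/s$, and we prove the following stronger statement.

\begin{theorem}\label{Theorem-main}
Let $a,b,c\in\mathbb{N}$ and $1\leq s<t$. Then $\Haus\cS(s,t)\geq 1/s$.
\end{theorem}

A countable set has dimension $0$. Applying the theorem to each subinterval of $[s,t]$, we therefore recover \cite[Corollaries~1.2 and~1.3]{MS21}.

\begin{corollary}
For $1\leq s<t$, the set $\cS(s,t)$ is an uncountable dense subset of $[s,t]$. Taking $(a,b,c)=(1,1,2)$, the same holds for the set of $\alpha\in[s,t]$ for which $\PS(\alpha)$ has infinitely many three-term arithmetic progressions.
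\end{corollary}

The closest later work is due to Saito. When $\gcd(a,c)\mid b$ and $a>b$, he obtained $\Haus\cS(s,t)\geq 2/s$ for $s>2$, by setting $y=1$ and combining exponential sums with Jarn\'{\i}k's theorem \cite{Sai22}. These conditions exclude both $x+y=z$ and $x+y=2z$. In Remark~\ref{Remark-2/s} we show that our main lemma, together with the mass transference principle, gives the bound $2/s$ for all $a,b,c$. In the other direction, Saito \cite{Sai26} proved $\Haus\cS(s,t)\leq 3/s$ for the equation $x+y=z$ and $s>3$. We do not determine the exact dimension.

Let us compare the two proofs of Theorem~\ref{Theorem-MS}. We keep the outline of \cite{MS21}: start from an exact relation $aX^\theta+bY^\theta=cZ^\theta$ with a real exponent $\theta$, deduce a relation between integer parts on an interval of exponents, and build a Cantor set from such intervals. The difficulty is to control the fractional parts. Matsusaka and Saito fix $\theta$ and search among the multiples of $(X,Y,Z)$, using the Erd\H{o}s--Tur\'an--Koksma inequality and van der Corput's derivative test. We fix $(X,Y,Z)$ and move the exponent instead. If $X,Y,Z$ are all of order $n$, then each of $X^\alpha,Y^\alpha,Z^\alpha$ has derivative of order $n^\theta\log n$ at $\alpha=\theta$. The derivative of $aX^\alpha+bY^\alpha-cZ^\alpha$ is only $O(n^\theta)$, because the terms with $\log n$ cancel. So we can bring $X^\alpha$ and $Y^\alpha$ just above multiples of $c$ while hardly disturbing the relation.

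This removes all exponential sums. Since the triple is not enlarged, the resulting intervals are also long enough for one value of $n$ to suffice at each level of the Cantor set. Thus the prime number theorem and the separation estimates of \cite[Section~4]{MS21} are not needed either, and there is no division into cases according to $a,b,c$.

Section~\ref{Section-preparations} recalls the Hausdorff dimension and proves a standard lower bound for it. Section~\ref{Section-lemmas} carries out the perturbation of the exponent, and Section~\ref{Section-proof} deduces the two theorems.

\begin{notation}
We write $\mathbb{N}=\{1,2,\ldots\}$. The floor, ceiling and fractional part of $x$ are $\lfloor x\rfloor$, $\lceil x\rceil$ and $\{x\}$. Intervals have positive length, and $|I|$ is the length of $I$. The notation $f\ll g$, or $g\gg f$, means $f=O(g)$.
\end{notation}

\section{Preparations}\label{Section-preparations}

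For $F\subseteq\mathbb{R}$ and $\sigma>0$, put
\[
\cH^\sigma(F)=\lim_{\rho\to+0}\ \inf\sum_i|U_i|^\sigma,
\]
where the infimum is over all countable covers of $F$ by intervals $U_i$ shorter than $\rho$. The \textit{Hausdorff dimension} of $F$ is $\Haus F=\inf\{\sigma>0\colon\cH^\sigma(F)=0\}$. The next lemma is a routine use of the mass distribution principle, in the manner of \cite[Examples~4.6 and~4.7]{Fal14}. We include the proof.

\begin{lemma}\label{Lemma-Cantor}
Let $J$ be a compact interval, $G_1,G_2,\ldots\subseteq J$, $C>0$ and $q>1$. Suppose that, for all sufficiently large $n$, every closed subinterval of $J$ of length $C/n$ contains a closed interval of length $n^{-q}$ lying in $G_n$. Then the set of points which belong to $G_n$ for infinitely many $n$ has Hausdorff dimension at least $1/q$.
\end{lemma}

\begin{proof}
Fix $0<\sigma<1/q$, and let $E_0=J$, $\ell_0=|J|$, $n_0=1$. Suppose that $E_{k-1}$ is a finite union of disjoint closed intervals of length $\ell_{k-1}$. Since $q\sigma<1$, we can take $n_k>n_{k-1}$ so large that the hypothesis applies to it and
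\[
N_k:=\left\lfloor \frac{\ell_{k-1}n_k}{2C}\right\rfloor\geq n_k^{q\sigma}.
\]
Cut each interval of $E_{k-1}$ into $2N_k$ pieces of length $d_k=\ell_{k-1}/(2N_k)\geq C/n_k$. In each even-numbered piece choose a closed interval of length $\ell_k=n_k^{-q}$ lying in $G_{n_k}$. The chosen intervals are at least $d_k$ apart, and we let $E_k$ be their union.

Every point of $F=\bigcap_k E_k$ belongs to $G_{n_k}$ for all $k\geq1$. Let $\mu$ be the probability measure on $F$ that gives each interval of $E_k$ the mass
\[
w_k=(N_1\cdots N_k)^{-1}\leq N_k^{-1}\leq\ell_k^\sigma\qquad(k\geq1).
\]
Let $U$ be an interval of length $r<\ell_1$, and take $k\geq2$ with $\ell_k\leq r<\ell_{k-1}$. Then $U$ meets at most $r/d_k+1$ intervals of $E_k$, so
\[
\mu(U)\leq\left(\frac{r}{d_k}+1\right)w_k=\frac{2r\,w_{k-1}}{\ell_{k-1}}+w_k\leq 2r\ell_{k-1}^{\sigma-1}+\ell_k^\sigma\leq 3r^\sigma.
\]
Summing over a cover of $F$ gives $\cH^\sigma(F)\geq1/3$. Hence $\Haus F\geq\sigma$, and we let $\sigma\to1/q$.
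\end{proof}

\section{Lemmas}\label{Section-lemmas}

Define
\[
\delta=\frac{1}{a+2b+1},\qquad M=\frac{2c}{\delta}\in\mathbb{N},\qquad
\varphi(\alpha)=\left(\frac{a+bM^\alpha}{c}\right)^{1/\alpha}\quad(\alpha>0).
\]
We look for $m,n\in\mathbb{N}$ satisfying
\begin{equation}\label{Equation-floor}
a\lfloor n^\alpha\rfloor+b\lfloor(Mn)^\alpha\rfloor=c\lfloor m^\alpha\rfloor.
\end{equation}
Without the integer parts, this says $\varphi(\alpha)=m/n$. Thus $\varphi$ plays the role that $a^{1/\alpha}$ has for the equation $y=ax+b$ in \cite{Gla17, Sai22}.

The following lemma is the main step. Its second half prescribes integer parts by nested intervals, an old device which appears for instance in \cite{Mil47}.

\begin{lemma}\label{Lemma-key}
Let $1<\beta<\gamma<q$, and let $n\in\mathbb{N}$ be sufficiently large in terms of $a,b,c,\beta,\gamma,q$. Suppose that $\varphi(\theta)=m/n$, where $\theta\in[\beta,\gamma]$ and $m\in\mathbb{N}$. Then $[\theta,\theta+n^{-\beta}]$ contains a closed interval of length $n^{-q}$ on which \eqref{Equation-floor} holds.
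\end{lemma}

\begin{proof}
The implied constants below depend only on $a,b,c,\beta,\gamma$.

\medskip
\textbf{Step~1.} We show that the relation without integer parts remains nearly true on
\[
I_0=\{\alpha\colon n^\theta\leq n^\alpha\leq n^\theta+2c\}.
\]
Let $\alpha\in I_0$. As $n$ is large, we have $n^\alpha\leq 2n^\theta$ and
\[
0\leq\alpha-\theta\leq\frac{\log(1+2cn^{-\theta})}{\log n}\leq\frac{2c}{n^\theta\log n}\leq n^{-\beta}.
\]
In particular, $I_0\subseteq[\theta,\theta+n^{-\beta}]\subseteq[\beta,\gamma+1]$. The function $g(u)=a+bM^u-c\,\varphi(\theta)^u$ vanishes at $\theta$. Since $\varphi$ is positive and continuous on $[\beta,\gamma]$, we have $|g'|\ll1$ on $[\beta,\gamma+1]$, uniformly in $\theta$. The mean value theorem gives $n^\alpha|g(\alpha)|\ll n^\theta(\alpha-\theta)\ll1/\log n$. Hence, for large $n$,
\begin{equation}\label{Inequality-error}
|an^\alpha+b(Mn)^\alpha-cm^\alpha|=n^\alpha|g(\alpha)|<\delta\qquad(\alpha\in I_0).
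\end{equation}

\medskip
\textbf{Step~2.} We place first $n^\alpha$, and then $(Mn)^\alpha$, just above a multiple of $c$. Note that $\delta\leq1/4$. With $i=\lceil n^\theta/c\rceil$, the interval
\[
I_1=\{\alpha\colon ci\leq n^\alpha\leq ci+\delta\}
\]
lies in $I_0$. Write $I_1=[u,v]$. Since $u>1$,
\[
(Mn)^v-(Mn)^u\geq M^u(n^v-n^u)\geq M\delta=2c.
\]
So, with $j=\lceil(Mn)^u/c\rceil$, the interval
\[
I_2=\{\alpha\colon cj+\delta\leq(Mn)^\alpha\leq cj+2\delta\}
\]
lies in $I_1$. For $\alpha\in I_2$ we have $\lfloor n^\alpha\rfloor=ci$, $\lfloor(Mn)^\alpha\rfloor=cj$, and
\[
\delta\leq an^\alpha+b(Mn)^\alpha-c(ai+bj)\leq(a+2b)\delta=1-\delta.
\]
By \eqref{Inequality-error}, it follows that $0<cm^\alpha-c(ai+bj)<1$. Therefore $\lfloor m^\alpha\rfloor=ai+bj$, and \eqref{Equation-floor} holds on $I_2$.

Finally, $(Mn)^\alpha$ increases by $\delta$ across $I_2$, and its derivative there is $(Mn)^\alpha\log(Mn)\ll n^\gamma\log n$. Thus $|I_2|\gg n^{-\gamma}/\log n$, and so $|I_2|\geq n^{-q}$ for large $n$.
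\end{proof}

\begin{lemma}\label{Lemma-J}
Every open interval $I\subseteq(1,\infty)$ contains a compact interval $J$ such that $\alpha\notin\mathbb{Z}$, $\varphi'(\alpha)\neq0$ and $\varphi(\alpha)\notin\{1,M\}$ for all $\alpha\in J$.
\end{lemma}

\begin{proof}
The derivative of $\alpha\log\varphi(\alpha)$ is $b\log M/(b+aM^{-\alpha})$, which is strictly increasing. So $\varphi$ is not constant on $I$, and $\varphi'\neq0$ on some bounded subinterval of $I$. There $\varphi$ is injective, so the other two conditions exclude only finitely many points.
\end{proof}

\section{Proof of Theorems~\ref{Theorem-MS} and~\ref{Theorem-main}}\label{Section-proof}

\begin{proof}[Proof of Theorem~\ref{Theorem-main}]
Fix $q\in(s,t)$, and take $J=[\beta,\gamma]\subset(s,q)$ as in Lemma~\ref{Lemma-J}. Put $\kappa=\min_J|\varphi'|>0$, $C=1+1/\kappa$, and
\[
G_n=\{\alpha\in J\colon\text{\eqref{Equation-floor} holds for some $m\in\mathbb{N}\setminus\{n,Mn\}$}\}.
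\]
For $\alpha>1$, the sequence $(\lfloor k^\alpha\rfloor)_{k\geq1}$ is strictly increasing. So for $\alpha\in G_n$ the three integer parts in \eqref{Equation-floor} are pairwise distinct, and different $n$ give different solutions. Hence a point which belongs to $G_n$ for infinitely many $n$ lies in $\cS(s,t)$.

Let $n$ be large and $[u,u+C/n]\subseteq J$. The positive function $n\varphi$ changes by at least $1$ across $[u,u+1/(\kappa n)]$, so it takes a value $m\in\mathbb{N}$ at some point $\theta$ of that interval. By the choice of $J$, we have $m\notin\{n,Mn\}$. Since
\[
[\theta,\theta+n^{-\beta}]\subseteq[u,u+C/n],
\]
Lemma~\ref{Lemma-key} shows that $[u,u+C/n]$ contains a closed interval of length $n^{-q}$ lying in $G_n$. Lemma~\ref{Lemma-Cantor} now gives $\Haus\cS(s,t)\geq1/q$, and we let $q\to s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem-MS}]
For $s>2$, we have
\[
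0<D(s)<(2+\{s\})(2-\{s\})\leq4<s^2.
\]
Thus $s+s^3/D(s)>2s$. Both bounds in Theorem~\ref{Theorem-MS} are therefore smaller than $1/s$, and Theorem~\ref{Theorem-main} applies.
\end{proof}

\begin{remark}\label{Remark-2/s}
The proofs above are complete. If we allow two outside results, the same lemmas give
\begin{equation}\label{Inequality-2/s}
\Haus\cS(s,t)\geq2/s\qquad\text{for all $a,b,c\in\mathbb{N}$ and $2\leq s<t$}.
\end{equation}
One is Dirichlet's approximation theorem. The other is the following case of the mass transference principle of Beresnevich and Velani \cite[Theorem~3]{BV06}. Let $0<\sigma<1$, and let $B_1,B_2,\ldots$ be closed subintervals of a compact interval $J$, with centers $x_i$ and radii $r_i\to0$. If almost every $\alpha\in J$ satisfies $|\alpha-x_i|<r_i^\sigma$ for infinitely many $i$, then $\Haus(\limsup_i B_i)\geq\sigma$.

Keep the notation of the proof of Theorem~\ref{Theorem-main}, so that now $\beta>2$, and fix $0<\sigma<2/q$. For each large $n$ and each $m$ with $m/n\in\varphi(J)$, let $B(m,n)$ be the interval given by Lemma~\ref{Lemma-key}. We take as the $B_i$ those $B(m,n)$ which lie in $J$. For each $n$ there are finitely many of them, and they lie in $G_n$. Hence $\limsup_i B_i\subseteq\cS(s,t)$.

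For all but countably many $\alpha\in(\beta,\gamma)$, the number $\varphi(\alpha)$ is irrational. Dirichlet's theorem then gives pairs $(m,n)$ with $n$ arbitrarily large and $|\varphi(\alpha)-m/n|<n^{-2}$. For such a pair with $n$ large, we have $m/n\in\varphi(J)$, and the distance from $\alpha$ to any point of $B(m,n)$ is at most
\[
n^{-2}/\kappa+n^{-\beta}\leq Cn^{-2}<(n^{-q}/2)^\sigma.
\]
In particular, $B(m,n)\subseteq J$ for large $n$, and the hypothesis of the principle holds. Thus $\Haus\cS(s,t)\geq\sigma$. Letting $\sigma\to2/q$ and then $q\to s$ proves \eqref{Inequality-2/s}.
\end{remark}

\end{document}
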